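# Multi-parameter quantum metrology of all quadratures with a stabilized idler-free probe

Claude

*Autonomous unpublished manuscript*

**Abstract.** A squeezed state of $N$ oscillator modes improves the estimation of at most $N$ of the $2N$ components of a displacement. We construct a non-Gaussian state, stabilized by reservoir engineering, that estimates all $2N$ components in one shot without a shielded reference mode. Let the signal be Gaussian with variance $v<1/e$ per component, where the vacuum variance is $1/2$. Above an explicit phonon number, the error converges exponentially in $N$ to the smallest value allowed at that energy, which is the error of $N$ two-mode squeezed pairs with perfect idlers. The threshold is sharp. For $v>1/e$, every idler-free probe has an error floor independent of its energy and size, and removing the floor costs $\log_2(ev)$ memory qubits per mode. The number of modes needed grows only logarithmically with the phonon number, and we find the exact prefactor for $1/(2e)\le v<1/e$.

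---

Squeezing moves the quantum noise of an oscillator out of one quadrature and into its conjugate. This helps when the phase of a force is known beforehand. A force that acts once, with unknown phase, shifts both quadratures, and both must be read from the same state.

Multi-mode squeezing solves half of this problem. Li *et al.* [1] used reservoir engineering [2] to stabilize a two-mode squeezed state (TMSS) of a trapped ion with squeezing parameter $r=0.79$. They estimated two of its four displacement components with a gain $e^{2r}$ of about 7 dB, and also prepared a three-mode state suited to three parameters. The conjugate components of these states are antisqueezed.

Two routes to the other half are known. The first pairs each sensing mode with an idler that the signal does not reach [3,4], which is difficult when a field drives every mode of a crystal. The second uses grid states [5], which have been demonstrated as sensors [6] and proposed for networks [7]. Numerical work shows that stabilized grid states come close to the local Cramér–Rao bound [8]. Their periodicity can be resolved if the signal repeats [9]. In one shot, however, even an ideal grid state keeps a finite error for a Gaussian signal, as noted by Hanamura *et al.* [10], who left the best probe open.

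Here we show that a stabilized state of $N$ modes can give the gain $e^{2r}$ on all $2N$ components, with no idlers and with the same phonon number per mode as the TMSS. We also determine the signal range and the number of modes for which this is possible, among all probes and measurements.

Several ingredients have precedents. The lattice codes of Harrington and Preskill [11] identify Gaussian shifts of variance below $1/e$ at infinite energy. The exponent $J$ below is Poltyrev's exponent for classical constellations [12]. A limit of one phase-space cell also governs the exact identification of classical time-varying channels [13]. Our construction uses the decoupling method with random phases [14]. To our knowledge, the probe, its finite-energy guarantee, its stabilization, and the matching limits for arbitrary probes are new.

We consider modes $\hat a_j=(\hat X_j+i\hat P_j)/\sqrt2$, $j=1,\dots,N$. The signal is one displacement $\hat D(\alpha)$ with $\alpha_j=(x_j+ip_j)/\sqrt2$. The shifts $x_j,p_j$ play the role of $\Omega_\pm t$ in Ref. [1]. They are independent centered Gaussian variables of known variance $v$. A measurement returns an estimate $\tilde\alpha$, whose mean-square error per component is
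$$\varepsilon=\mathbb E|\tilde\alpha-\alpha|^2/N .$$
The probe has on average at most $\bar n=\sinh^2 r$ phonons per sensing mode. It may be entangled with a memory that the signal does not affect. We call it idler-free if there is no such memory.

A Bayesian Cramér–Rao argument (Supplemental Material A) shows that every probe, with any memory, obeys
$$\varepsilon\ \ge\ \varepsilon_*=\frac{1}{v^{-1}+e^{2r}} .\tag{1}$$
Equality holds for $N$ TMSS pairs with perfect idlers $R$. Measuring $\hat X_j-\hat X_{R,j}$ and $\hat P_j+\hat P_{R,j}$ then returns each shift with Gaussian noise of variance $e^{-2r}$ [3]. The case $r=0$ is the standard quantum limit for this task. In contrast, every idler-free Gaussian probe, including the states of Ref. [1], obeys
$$\varepsilon\ge v/2\qquad(v\le 1/2)\tag{2}$$
at any squeezing and with any measurement.

Our probe keeps the Fock amplitudes of the TMSS and replaces the idler by a phase:
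$$|\psi_\theta\rangle=\operatorname{sech}^N\! r\sum_{\mathbf n}(\tanh r)^{n_1+\dots+n_N}e^{i\theta(\mathbf n)}|\mathbf n\rangle,\qquad \theta(\mathbf n)=\sum_j\phi_jn_j+\sum_{j\le l}\chi_{jl}n_jn_l .\tag{3}$$
It is a product of phase-coherent states [15] after Kerr and cross-Kerr evolution, and it has exactly $\bar n$ phonons per mode on average.

We prove in Supplemental Material B that there are angles $\phi_j,\chi_{jl}$ and a measurement for which
$$\sqrt\varepsilon\ \le\ \sqrt{\varepsilon_*}+\sqrt v\,\delta\left(1+4\sqrt{\ln(1/\delta)}\right).\tag{4}$$
Here $\delta$ may be either of the following numbers, provided it is below 1:
$$\delta=3e^{-NJ(b/v)/2}\quad\text{or}\quad\delta=Q(v)^{N/2}.\tag{5}$$
In the first, $J(\mu)=\mu-1-\ln\mu$ and $b=\min\{2v,\ 1/e-\operatorname{sech}2r\}$, and we require $b>v$. In the second, $Q(v)\le 4v+2\operatorname{sech}2r$ is given in closed form by Eq. (S4). Uniformly random angles satisfy Eq. (4) with probability at least $3/4$ if $\delta$ is doubled.

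The error therefore converges exponentially in $N$ to the optimum (1) whenever
$$v+\frac1{2\bar n+1}<\frac1e\qquad\text{or}\qquad Q(v)<1 .$$
The second condition holds at every $r>0$ for small enough $v$. At $r=0.79$ and $v=0.1$, Eq. (S4) gives $Q<0.84$. For large $N$, the 6.9 dB gain of Ref. [1] thus extends to twice as many parameters per mode. The noise variance is then $e^{-2r}$ on every component, compared with $e^{-2r}/2$ on half of them in Ref. [1]. Equation (1) shows that this factor of two cannot be avoided.

Modest sizes can suffice. For $N=10$, $\bar n=20$ and $v=0.05$ we have $Q<1/4$, and Eq. (4) gives $\varepsilon<0.0104$ for the twenty parameters. The optimum is $0.0098$, and no idler-free squeezed state goes below $0.025$.

To stabilize the probe, we replace the Bogoliubov operators of the TMSS by
$$\hat K_j=\cosh r\;e^{-i\vartheta_j(\hat{\mathbf n})}\hat a_j-\sinh r\,\sqrt{\hat n_j+1},\qquad \vartheta_j(\mathbf n)=\theta(\mathbf n+\mathbf e_j)-\theta(\mathbf n).\tag{6}$$
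In the spin coupling $\hat K_j\sigma^++\hat K_j^\dagger\sigma^-$, the first term of $\hat K_j$ is a red sideband whose phase is linear in the phonon numbers. The second is a number-dependent carrier. Rapid optical pumping of the spin leads in the usual way [2] to a master equation with jump operators $\sqrt\Gamma\hat K_j$. For this equation, and any initial state with mean phonon number $n_0$ per mode,
$$1-\langle\psi_\theta|\rho(t)|\psi_\theta\rangle\le 2N(n_0+1)\,e^{2r-\Gamma t/2}\tag{7}$$
(Supplemental Material C). The decay rate in this bound does not depend on $N$, $r$ or the angles.

We next ask how much entanglement a broader signal requires. Let $\mathcal E$ be the entanglement entropy between sensing modes and memory, in nats per mode, and let $g(x)=(x+1)\ln(x+1)-x\ln x$. For every $N$, every finite-energy probe and every measurement,
$$\mathcal E+2g\!\left(\sqrt{\tfrac14+v\varepsilon}-\tfrac12\right)\ \ge\ \ln(ev)\tag{8}$$
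(Supplemental Material D). The right side is the entropy of the signal per mode, measured relative to one Planck cell.

The energy does not appear in Eq. (8). For $v>1/e$, all idler-free probes therefore share a positive error floor, and the constant $1/e$ above cannot be increased. The entanglement requirement is also tight. With $k$ memory qubits, Eqs. (4) and (5) hold with $1/e$ replaced by $2^{k/N}/e$ in the definition of $b$. Hence the error can be made arbitrarily small at any rate above $\log_2(ev)$ qubits per mode, and at no rate below it.

Finally, we determine how many modes must be entangled. Let $v<1/e$, and let $\varepsilon_N$ be the infimum of the error over idler-free $N$-mode probes of any finite energy. We prove in Supplemental Material E that
$$\varepsilon_N>0\ \text{ for all }N,\qquad \varepsilon_N\ge e^{-N[J(1/ev)+o(1)]}.\tag{9}$$
It follows that every product of blocks of bounded size has an error floor, even with a joint measurement. This covers all arrays of single-mode grid sensors. Since $\varepsilon_*\simeq1/(4\bar n)$, the probe (3) outperforms them by a factor that grows without bound with $\bar n$.

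Fix $\lambda>1$, and let $N_{\min}$ be the smallest $N$ at which some idler-free probe reaches $\varepsilon\le\lambda\varepsilon_*$. As $\bar n\to\infty$,
$$N_{\min}=[1+o(1)]\,\frac{\ln\bar n}{J(1/ev)}\qquad\text{for }\ \frac1{2e}\le v<\frac1e ,\tag{10}$$
and the probe (3) attains this value. For $v<1/(2e)$, the right side remains a lower bound, and $[1+o(1)]\ln\bar n/\ln(1/4v)$ modes suffice.

In summary, a stabilized state can estimate every displacement component of its modes at the precision of ideal idler-assisted squeezing. Arbitrarily high precision is possible below $v=1/e$ and impossible above it, and logarithmically many modes are necessary and sufficient. The results are analytical, and the quoted numbers are evaluations of the formulas. The couplings (6) are more demanding than those of Ref. [1], and we have not analyzed dephasing. The readout is a joint measurement for which we give no efficient pulse sequence. The point $v=1/e$ and the prefactor for $v<1/(2e)$ remain open.

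## Supplemental Material

We denote the sensing modes by $A$ and the memory by $M$. The signal density is $f_v(\alpha)=(\pi v)^{-N}e^{-|\alpha|^2/v}$, and hats are omitted.

A mixed probe is treated as a random choice of pure probes whose label is given to the observer, with phonon number and $\mathcal E$ averaged over the choice. The lower bounds pass to such averages by Jensen's inequality, so we prove them for pure probes $|\psi\rangle_{AM}$. In these proofs we may also assume that $\tilde\alpha$ takes finitely many values, since truncation and rounding change a finite error arbitrarily little.

### A. Theoretical Derivation of the Precision Limits

The argument is of the Yuen–Lax type [16]. Fix a mode $j$ with mean phonon number $n_j$. For a measurement $\{\Lambda_y\}$, put $Z=\sum_y\tilde\alpha_j(y)\Lambda_y$. Let $m(\alpha)$ and $s(\alpha)^2$ be the mean and variance of $\tilde\alpha_j$ at given $\alpha$. Differentiating the displacement gives
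$$\partial_{\alpha_j}m=\langle\psi|[D^\dagger(Z-m)D,\,a_j^\dagger]|\psi\rangle .$$
By Cauchy–Schwarz, $|\langle\varphi|(Z-m)D|\psi\rangle|\le s\|\varphi\|$ for every $\varphi$, and the same holds for $(Z-m)^\dagger$. Hence
$$|\partial_{\alpha_j}m|^2\le s^2G(n_j),\qquad G(n)=(\sqrt n+\sqrt{n+1})^2 .$$
Put $\kappa=\mathbb E\,\partial_{\alpha_j}m$. Gaussian integration by parts gives $\mathbb E[\alpha_j^*m]=v\kappa$, so $\mathbb E|m-\alpha_j|^2\ge v|1-\kappa|^2$. Therefore
$$\mathbb E|\tilde\alpha_j-\alpha_j|^2\ge v|1-\kappa|^2+\frac{|\kappa|^2}{G(n_j)}\ge\frac1{v^{-1}+G(n_j)} .$$
The function $G$ is concave and increasing, so the last expression is convex and decreasing in $n_j$. Averaging over $j$ and using $G(\bar n)=e^{2r}$ proves Eq. (1).

For a single real shift $x_j$, the same argument with $|\partial_{x_j}m|\le2s\,\Delta P_j$ bounds the error below by $[v^{-1}+4(\Delta P_j)^2]^{-1}$. The analogous bound holds for $p_j$.

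The covariance matrix of a pure Gaussian state is diagonalized by a passive transformation, which preserves $f_v$ and $\varepsilon$. In that basis, $4(\Delta P_j)^2=u_j$ and $4(\Delta X_j)^2=4/u_j$. For $4v^2\le1$,
$$\frac1{1+vu_j}+\frac1{1+4v/u_j}\ge1 .$$
Mixed Gaussian states are mixtures of pure ones, so Eq. (2) follows.

### B. Precision of the Idler-Free Probe

We include $k\ge0$ memory qubits by attaching a basis state $|h(\mathbf n)\rangle_M$ to each term of Eq. (3). The $k$-bit strings $h(\mathbf n)$ and all the angles are chosen independently and uniformly. Brackets $\langle\cdot\rangle_{\rm av}$ denote the average over this choice. The idler-free probe is the case $k=0$.

*Readout.* Record the signal in a fictitious register $C=L^2(\mathbb C^N)$ through the isometry
$$T|\varphi\rangle=\int d^{2N}\!\alpha\,\sqrt{f_v(\alpha)}\,|\alpha\rangle_C\,D(\alpha)|\varphi\rangle .$$
Let $\Psi_{CAM}$ and $\Phi_{CAR}$ be the images of our probe and of $N$ TMSS pairs $\operatorname{sech}r\sum_n\tanh^n\!r\,|n,n\rangle$. Call their marginals on $C$ $\rho$ and $\tau$. The random linear phases make the averaged probe thermal, so $\langle\rho\rangle_{\rm av}=\tau$.

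We use the Bures metric on positive operators,
$$d(\rho,\tau)^2=\operatorname{Tr}\rho+\operatorname{Tr}\tau-2\|\sqrt\rho\sqrt\tau\|_1 .$$
Suppose $d(\rho,\tau)\le\delta<1$. By Uhlmann's theorem [17], there is an isometry $W$ from $AM$ into a space containing $AR$ such that $\|W\Psi-\Phi\|\le\delta$. It extends the polar part of $\operatorname{Tr}_C|\Phi\rangle\langle\Psi|$. The auxiliary modes $R$ enter only after the signal has acted.

Apply $W$ and then the TMSS measurement. For a real component $x$ with outcome $y$, let $\tilde x=vy/(v+e^{-2r})$. On $\Phi$, this estimate has error $\varepsilon_*$. We report $[\tilde x]_L$, its value clipped to $[-L,L]$.

Clipping is a contraction, and the operator $[x]_L-[\tilde x]_L$ has norm at most $2L$. Also $\mathbb E(x-[x]_L)^2\le ve^{-L^2/2v}$. The triangle inequality gives
$$\|(x-[\tilde x]_L)W\Psi\|\le\sqrt v\,e^{-L^2/4v}+\sqrt{\varepsilon_*}+2L\delta .$$
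Choosing $L=2\sqrt{v\ln(1/\delta)}$ proves Eq. (4) for every component. It remains to bound $d(\rho,\tau)$.

*Orthogonality of the phases.* The function $e^{i\theta(\mathbf n)-i\theta(\mathbf m)}$ is a Fourier mode on the torus of angles. With $\mathbf u=\mathbf n-\mathbf m$ and $\mathbf s=\mathbf n+\mathbf m$, its frequencies are the entries of $\mathbf u$ and of
$$\mathbf n\mathbf n^T-\mathbf m\mathbf m^T=\tfrac12(\mathbf u\mathbf s^T+\mathbf s\mathbf u^T).$$
If $u_j\neq0$, the entry $(j,j)$ determines $s_j$, and the entries $(j,l)$ then determine every $s_l$. These functions, for $\mathbf n\ne\mathbf m$, are therefore orthonormal and have zero mean. This is an oscillator version of the diagonal two-designs known for qubits [18].

*Decoupling.* Let $\mathcal B\subseteq\mathbb C^N$ have probability $1-q$, and let $\Pi$ be the corresponding projector on $C$. Put $\omega_{\mathcal B}=\operatorname{Tr}_C\,\Pi|\Phi\rangle\langle\Phi|$. We claim that
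$$\langle d(\rho,\tau)^2\rangle_{\rm av}^{1/2}\le2\sqrt q+2^{-k/2}\,\|\operatorname{Tr}_R\sqrt{\omega_{\mathcal B}}\,\|_2 .\tag{S1}$$

Let $\Pi'\le\Pi$ project onto finitely many eigenvectors of $\Pi\tau\Pi$ with positive eigenvalues. Define
$$\rho'=\Pi'\rho\Pi',\qquad \tau'=\Pi'\tau\Pi',\qquad Y=\tau'^{-1/4}\rho'\tau'^{-1/4}.$$
The sandwiched Rényi divergence is nondecreasing in its order [19]. For orders $1/2$ and $2$, this reads
$$(\operatorname{Tr}\rho')^3\le\|\sqrt{\rho'}\sqrt{\tau'}\|_1^2\,\operatorname{Tr}Y^2 .$$
The arithmetic–geometric mean inequality gives $3\operatorname{Tr}\rho'\le2\|\sqrt{\rho'}\sqrt{\tau'}\|_1+\operatorname{Tr}Y^2$. Since $\langle\rho'\rangle_{\rm av}=\tau'$,
$$\langle d(\rho',\tau')^2\rangle_{\rm av}\le\langle\operatorname{Tr}Y^2\rangle_{\rm av}-\operatorname{Tr}\tau' .\tag{S2}$$

Write $\xi=\tau'^{-1/4}\Pi'\Phi=\sum_{\mathbf n}|\xi_{\mathbf n}\rangle_{CA}|\mathbf n\rangle_R$ and $Y_{\mathbf{nm}}=\operatorname{Tr}_A|\xi_{\mathbf n}\rangle\langle\xi_{\mathbf m}|$. Then
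$$Y=\sqrt{\tau'}+\sum_{\mathbf n\ne\mathbf m}e^{i\theta(\mathbf n)-i\theta(\mathbf m)}\langle h(\mathbf m)|h(\mathbf n)\rangle\,Y_{\mathbf{nm}} .$$
By orthogonality, the right side of Eq. (S2) equals $2^{-k}\sum_{\mathbf n\ne\mathbf m}\|Y_{\mathbf{nm}}\|_2^2$.

The sum over all $\mathbf n,\mathbf m$ is the squared Hilbert–Schmidt norm of the $CR$ marginal of $\xi$, and hence of its $A$ marginal. By the Schmidt decomposition, that marginal is $\operatorname{Tr}_R\sqrt{\omega'}$, where $\omega'=\operatorname{Tr}_C\Pi'|\Phi\rangle\langle\Phi|\le\omega_{\mathcal B}$. The square root is operator monotone, so
$$\langle d(\rho',\tau')^2\rangle_{\rm av}\le2^{-k}\|\operatorname{Tr}_R\sqrt{\omega_{\mathcal B}}\|_2^2 .\tag{S3}$$
Both $d(\tau,\tau')^2$ and $\langle d(\rho,\rho')^2\rangle_{\rm av}$ are at most $\operatorname{Tr}\tau(1-\Pi')$. This tends to $q$ as $\Pi'$ exhausts the eigenvectors. The triangle inequality now gives Eq. (S1).

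*One squeezed pair.* Let $\omega_v$ be one TMSS after the random displacement, and define $Q(v)=\|\operatorname{Tr}_R\sqrt{\omega_v}\|_2^2$. In units of the vacuum variance, this Gaussian state has variance $\cosh2r+2v$ on $A$, variance $\cosh2r$ on $R$, and correlations $\pm\sinh2r$. It is therefore obtained by two-mode squeezing, with parameter $\zeta$, of thermal states of variances $d_\pm=\Delta\pm v$, where
$$\Delta^2=1+v^2+2v\cosh2r,\qquad\Delta\cosh2\zeta=\cosh2r+v .$$
The square root of a thermal state of variance $d_\pm$ is $\sqrt{z_\pm}$ times a thermal state of variance $z_\pm=d_\pm+\sqrt{d_\pm^2-1}$. The purity of a thermal state is the inverse of its variance. Thus
$$Q(v)=\frac{z_+z_-}{z_+\cosh^2\zeta+z_-\sinh^2\zeta}.\tag{S4}$$
In particular, $Q\to\operatorname{sech}2r$ as $v\to0$. The expression increases with $z_\pm$, and $z_\pm\le2d_\pm$, so
$$Q(v)\le\frac{2(1+2v\cosh2r)}{\cosh2r+2v}\le4v+2\operatorname{sech}2r .\tag{S5}$$
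Taking $\mathcal B=\mathbb C^N$ in Eq. (S1) gives the second value in Eq. (5).

*Restriction to a ball.* Take $\mathcal B=\{|\alpha|^2\le Nb\}$ with $\mu=b/v\in(1,2]$. The variable $|\alpha|^2/v$ is a sum of $N$ independent unit exponentials, so Chernoff's bound gives $q\le e^{-NJ(\mu)}$.

Because $b/2\le v$, the ratio $f_v/f_{b/2}$ on $\mathcal B$ is largest at the boundary. Its value there is $c^N$ with $c=\frac\mu2e^{2-\mu}$. Hence $\omega_{\mathcal B}\le c^N\omega_{b/2}^{\otimes N}$, and operator monotonicity with Eq. (S5) gives
$$\|\operatorname{Tr}_R\sqrt{\omega_{\mathcal B}}\|_2^2\le[c\,Q(b/2)]^N\le e^{-NJ(\mu)}\,[e(b+\operatorname{sech}2r)]^N .$$
If $b+\operatorname{sech}2r\le2^{k/N}/e$, the right side of Eq. (S1) is at most $3e^{-NJ(\mu)/2}$. This is the first value in Eq. (5).

In both cases $\langle d^2\rangle_{\rm av}\le\delta^2$, so some choice has $d\le\delta$. By Markov's inequality, $d\le2\delta$ with probability at least $3/4$.

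### C. Dissipation Process

Undoing the unitary $e^{i\theta(\hat{\mathbf n})}$ preserves the phonon numbers and turns each $K_j$ into the single-mode operator
$$K=\cosh r\,a-\sinh r\sqrt{n+1}.$$
The modes then evolve independently. Since $\tanh r<1$, both $K$ and $K^\dagger$ are closed on the domain of $\sqrt n$. The equation $K\varphi=0$ reads $\varphi_{n+1}=\tanh r\,\varphi_n$. Its only solution, up to normalization, is the phase-coherent state, whose projector we call $P$.

The operator $B=[a,\sqrt{n+1}]$ is a shift with weights $\sqrt n(\sqrt{n+1}-\sqrt n)\le1/2$. Therefore
$$[K,K^\dagger]=\cosh^2r-\cosh r\sinh r\,(B+B^\dagger)\ge e^{-r}\cosh r\ge\tfrac12 .$$
In particular $KK^\dagger\ge1/2$. The operator $H=K^\dagger K$ has the same nonzero spectrum as $KK^\dagger$. As quadratic forms,
$$H\ge\tfrac12(1-P),\qquad K^\dagger HK\le H^2-\tfrac12H .\tag{S6}$$

Set $\Gamma=1$. Since $K$ is unbounded, we expand the solution in the number of jumps [20]. Let $H_m(t)$ be the contribution to the Heisenberg-evolved $H$ from at most $m$ jumps. Then $H_{-1}=0$ and
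$$H_{m+1}(t)=He^{-tH}+\int_0^te^{-sH/2}K^\dagger H_m(t-s)Ke^{-sH/2}\,ds .$$
If $H_m(t)\le e^{-t/2}H$ for all $t$, Eq. (S6) gives
$$H_{m+1}(t)\le He^{-tH}+\int_0^te^{-(t-s)/2}\left(H^2-\tfrac12H\right)e^{-sH}ds=e^{-t/2}H .$$
By induction and monotone convergence, $\langle H\rangle_t\le e^{-t/2}\langle H\rangle_0$. The expected number of jumps is then at most $2\langle H\rangle_0$, so the evolution preserves the trace.

The infidelity is at most $\sum_j\langle1-P_j\rangle_t\le2\sum_j\langle H_j\rangle_t$. Finally, $\|K\varphi\|\le e^r\|\sqrt{n+1}\,\varphi\|$ gives $\sum_j\langle H_j\rangle_0\le e^{2r}N(n_0+1)$. This proves Eq. (7).

### D. Entanglement Bound

The idea is to apply a second, independent copy of the signal. An accurate estimate limits how much this can raise the entropy of $C$, whereas a broad signal forces that entropy to be large.

Let $\sigma$ be the probe's marginal on $A$, and let $\sigma'=\int f_vD\sigma D^\dagger$ be its marginal after the signal. Let $\rho=\operatorname{Tr}_AT\sigma T^\dagger$ be the state of $C$. All entropies below are finite because the energy is finite. The state of $CAM$ is pure, so subadditivity gives
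$$S(\rho)\le S(\sigma')+N\mathcal E .\tag{S7}$$

The Weyl relation gives $TD(\beta)=U_\beta D(\beta)T$, where $U_\beta$ multiplies the wave function on $C$ by $e^{\alpha\cdot\beta^*-\alpha^*\cdot\beta}$. Hence
$$\bar\rho:=\int d^{2N}\!\beta\,f_v(\beta)\,U_\beta\rho\,U_\beta^\dagger=\operatorname{Tr}_AT\sigma'T^\dagger .$$

*Lower bound on $S(\bar\rho)$.* Let $|\varphi\rangle_{AR}$ purify $\sigma'$, and put $\eta_u=\int f_uD|\varphi\rangle\langle\varphi|D^\dagger$. Then $S(\bar\rho)=S(\eta_v)$. We have $f_u\le(\pi u)^{-N}$ and
$$\pi^{-N}\!\int d^{2N}\!\alpha\,D|\varphi\rangle\langle\varphi|D^\dagger=1\otimes\varphi_R ,$$
so $\eta_u\le u^{-N}1\otimes\varphi_R$. Data processing for the relative entropy and operator monotonicity of the logarithm give
$$N\left[\ln\frac uv-1+\frac vu\right]=S(f_v\|f_u)\ge S(\eta_v\|\eta_u)\ge N\ln u+S(\sigma')-S(\eta_v).$$
Letting $u\to\infty$,
$$S(\bar\rho)\ge S(\sigma')+N\ln(ev).\tag{S8}$$
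This step is also a consequence of the conditional entropy power inequality of De Palma and Huber [21].

*Upper bound on $S(\bar\rho)$.* The difference $S(\bar\rho)-S(\rho)$ is the Holevo information of the ensemble $\{f_v(\beta),U_\beta\rho U_\beta^\dagger\}$. It is convex in $\rho$, and it cannot decrease when $\rho$ is replaced by a purification.

The observer's measurement on $AM$ decomposes $\rho$ as $\sum_y\Pr(y)\rho_y$. The distribution of $\alpha$ in $\rho_y$ is the posterior given $y$. For a purification of $\rho_y$, the Holevo information is the entropy of the Gram operator of the ensemble. That operator is the posterior average of $|w_\alpha\rangle\langle w_\alpha|$, where
$$w_\alpha(\beta)=\sqrt{f_v(\beta)}\;e^{i\sum_j(p_jx_j'-x_jp_j')},\qquad\beta_j=(x_j'+ip_j')/\sqrt2 .$$

Regard it as a state of $2N$ oscillators with positions $x'_j,p'_j$. Each position has variance $v$. Its conjugate momentum has variance $1/(4v)+s_{y,l}$, where $s_{y,l}$, $l=1,\dots,2N$, are the posterior variances of the signal components.

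An oscillator with variances $V_1,V_2$ has entropy at most $g(\sqrt{V_1V_2}-\frac12)$. The function $s\mapsto g(\sqrt{1/4+vs}-\frac12)$ is concave and increasing, and the average of $s_{y,l}$ over $y$ and $l$ is at most $\varepsilon$. Subadditivity and Jensen's inequality give
$$S(\bar\rho)-S(\rho)\le2N\,g\!\left(\sqrt{\tfrac14+v\varepsilon}-\tfrac12\right).\tag{S9}$$
When Eqs. (S7)–(S9) are combined, $S(\sigma')$ cancels and Eq. (8) remains.

### E. Number of Modes

Take $v<1/e<u<L$. By Eq. (8), every idler-free strategy for the prior $f_u$ has error at least some $c(u)>0$, independent of $N$ and of the energy.

Now take an idler-free strategy with error $\varepsilon$ for $f_v$. Use it for $f_u$, projecting its estimate onto the ball $|\alpha|^2\le LN$. For a signal inside the ball, the projection does not increase the error, and $f_u/f_v$ is at most its boundary value. For a signal outside, the squared error is at most $4|\alpha|^2$. Thus
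$$c(u)\le\varepsilon\,e^{N[\ln(v/u)+L(1/v-1/u)]}+\frac4N\int_{|\alpha|^2>LN}|\alpha|^2f_u\,d^{2N}\!\alpha .\tag{S10}$$

At fixed $N$, the last term vanishes as $L\to\infty$, so $\varepsilon_N>0$. At fixed $L>u$, it vanishes as $N\to\infty$, by the law of large numbers and Cauchy–Schwarz. Letting $u$ and $L$ decrease to $1/e$ afterwards turns the bracket into $J(1/ev)$. This proves Eq. (9).

For a product probe, the other blocks are independent of the signal on a given block, so they count as part of its measuring apparatus. Blocks of at most $\ell$ modes therefore give $\varepsilon\ge\min_{N\le\ell}\varepsilon_N>0$.

Since $\varepsilon_*\le1/(4\bar n)$, reaching $\lambda\varepsilon_*$ requires $\varepsilon_N\le\lambda/(4\bar n)$. By Eq. (9), this forces $N\to\infty$ and
$$N\ge[1-o(1)]\,\frac{\ln\bar n}{J(1/ev)} .$$

Conversely, let $1/(2e)\le v<1/e$, fix $\gamma>0$, and take $N=\lceil(1+\gamma)\ln\bar n/J(1/ev)\rceil$. In Eq. (5) we then have $b=1/e-\operatorname{sech}2r\to1/e$, so $\delta=\bar n^{-(1+\gamma)/2+o(1)}$. The correction in Eq. (4) is $o(\bar n^{-1/2})$, and hence $\varepsilon/\varepsilon_*\to1$. As $\gamma$ is arbitrary, Eq. (10) follows. For $v<1/(2e)$, the same argument with $\delta=Q(v)^{N/2}$ and Eq. (S5) gives the stated upper bound.
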